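# The Categories on which Sheaves and Cosheaves Can Be Exchanged

Claude

*Autonomous unpublished manuscript*

> *"The way up and the way down are one and the same."*
> — Heraclitus, Fragment 60

Curry's thesis proves that the derived categories of sheaves and cosheaves on a cell complex are equivalent [Cu1, §12.2]. In this paper we determine all small ∞-categories that admit an equivalence of this kind, over the integers or over any field. We assume no finiteness and no stratification, since both turn out to be consequences.

Section 1 poses the problem and states the answer. Section 2 shows that a duality forces a category to be stratified. Section 3 identifies the duality functor with a system of cap products, and Section 4 proves the classification. In Section 5 we show that over $\mathbb Z$ all compatibilities between these cap products reduce to two cohomology classes. Section 6 treats global sections, and Section 7 gives examples.

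## 1. From Cell Complexes to Arbitrary Categories

Consider the half-open interval, with vertex $v$ and edge $e$. A sheaf is a map $F(v)\to F(e)$. Compactly supported sections over the two open stars form the cosheaf
$$F(e)[-1]\longrightarrow \operatorname{fib}\big(F(v)\to F(e)\big).$$
We have only rotated a triangle, so no information is lost. To ask for the same exchange on another category, we need a substitute for compactly supported sections.

Throughout, *category* means small ∞-category, and $h\mathcal C$ is the homotopy category of $\mathcal C$. Let $k$ be a non-zero commutative ring or $E_\infty$-ring, with ∞-category of modules $D(k)$. All operations are derived, $\operatorname{Hom}$ takes values in $D(k)$, and $k[Y]$ denotes the chains on a space $Y$. Put
$$\operatorname{Shv}(\mathcal C)=\operatorname{Fun}(\mathcal C,D(k)),\qquad \operatorname{Coshv}(\mathcal C)=\operatorname{Fun}(\mathcal C^{op},D(k)).$$
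These have compact generators $p_x=k[\operatorname{Map}(x,-)]$ and $e_x=k[\operatorname{Map}(-,x)]$ respectively. The coend $\langle\omega,F\rangle=\omega\otimes_{\mathcal C}F$ identifies cosheaves with **valuations**, that is, with $k$-linear colimit-preserving functors $\operatorname{Shv}(\mathcal C)\to D(k)$. We have $\langle\omega,p_x\rangle=\omega(x)$ and $\langle e_x,F\rangle=F(x)$.

**Definition 1.1 (Duality).** Through the pointwise tensor product, $\operatorname{Coshv}(\mathcal C)$ is a module over $\operatorname{Shv}(\mathcal C)$. The module maps $\operatorname{Shv}(\mathcal C)\to\operatorname{Coshv}(\mathcal C)$ are the functors
$$\mathcal P_\omega F=\langle\omega,F\otimes-\rangle ,$$
one for each cosheaf $\omega$. We call $\omega$ a **duality** if $\mathcal P_\omega$ is an equivalence.

Curry's functor is $\mathcal P_\omega$ for the valuation $\Gamma_c$ on a face poset. Definition 1.1 is Aoki's Frobenius algebra formulation [Ao], with the valuation allowed to vary.

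### Earlier Work

Schneider proved the equivalence for buildings [Sc], and Curry for locally finite regular cell complexes [Cu1, Cu2]. Aoki proved that $\Gamma=\lim$ is a duality on a finite poset, over the sphere spectrum, exactly when every $P_{<p}$ is Gorenstein\* [Ao, Theorem A]. He also gave a sufficient condition for locally finite posets.

Sancho de Salas and Torres Sancho studied the closely related canonical complexes on finite posets [ST]. They showed that the intervals must be homology spheres of the expected dimension, and obtained converses for posets with a least or greatest element.

Beyond posets, Volpe proved the equivalence for conically smooth stratified spaces [Vo], using Lurie's covariant Verdier duality [Lu, §5.5.5]; see also [AMR]. For a space, the problem for $\Gamma$ amounts to Klein's characterization of Poincaré spaces [Kl]. The Poincaré pairs of ∞-categories of [BHKK] answer a different question, namely when the cosheaf representing relative cohomology is an invertible local system.

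### The Classification

For a space $Y$ we write $\operatorname{Loc}(Y)=\operatorname{Shv}(Y)$. The colimit and limit of a local system $B$ are $C_*(Y;B)$ and $C^*(Y;B)$. Pullbacks of local systems are left implicit.

**Definition 1.2 (Strata and Links).** A category is **layered** if all its endomorphisms are invertible. Its isomorphism classes then form a poset, with $x\le y$ if there is an arrow $x\to y$.

- The **stratum** $X_y\simeq B\operatorname{Aut}(y)$ is the space of objects isomorphic to $y$. Its boundary $\partial X_y$ is the classifying space of the category of arrows $z\to y'$ with $z<y$ and $y'\in X_y$.
- For $x<y$, the **link** $L(x,y)$ is the space of arrows $x\to y'$ with $y'\in X_y$. Its boundary $\partial L(x,y)$ is the classifying space of the category of diagrams $x\to z\to y'$ with $x<z<y$ and $y'\in X_y$. In both cases $x$ is held fixed.
- For a non-invertible $f:x\to y$, let $L_f$ be the component of $f$ in $L(x,y)$, and let $\partial L_f$ be the part of the boundary lying over it. Let $H_f\subseteq\operatorname{Aut}(y)$ be the union of the components that fix the homotopy class of $f$.

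We treat the maps $\partial X_y\to X_y$ and $\partial L_f\to L_f$ as pairs. The map $L_f\to X_y$ factors through the covering space $BH_f$. The fiber of $L_f\to BH_f$ is the component $\operatorname{Map}(x,y)_f$ of $f$.

**Definition 1.3 (Poincaré over a Base).** Let $k$ be a principal ideal domain. A **line** is a local system whose stalks are free of rank one in degree zero. A pair $(L,\partial L)$ with a map $L\to Y$ is **Poincaré over $Y$**, of dimension $n$, if there are a line $\xi$ on $Y$ and a class $\mu\in H_n(L,\partial L;\xi)$ such that
$$\cap\,\mu:\ C^*(L,\partial L;B)\longrightarrow C_*(L;\xi\otimes B)[-n]$$
is an equivalence for every $B\in\operatorname{Loc}(Y)$.

**Theorem A (Classification).** *Let $k$ be a principal ideal domain, such as $\mathbb Z$ or a field. A category $\mathcal C$ admits a duality over $k$ if and only if:*

1. *$\mathcal C$ is layered, and each $\mathcal C_{x/}$ has finitely many isomorphism classes of objects;*
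2. *for every non-invertible arrow $f$, the pair $(L_f,\partial L_f)$ is Poincaré over $BH_f$;*
3. *$\mathcal C$ is orientable in the sense of Definition 4.2.*

An orientation consists of an integer for each object and a generator of a rank one module for each arrow of $h\mathcal C$. It plays the part of the dimensions and incidence signs of a cell complex, and involves no higher coherences.

**Theorem B (The Two Obstructions).** *Let $k=\mathbb Z$ and assume (1) and (2). There are canonical classes*
$$w_1\in H^1(h\mathcal C;\mathbb Z),\qquad w_2\in H^2(h\mathcal C;\mathbb Z/2),$$
*and $\mathcal C$ admits a duality if and only if both vanish.*

**Theorem C (Global Sections).** *For any category $\mathcal C$ the following are equivalent.*

- *(i) $\Gamma=\lim$ is a valuation and a duality over $\mathbb Z$.*
- *(ii) The same holds over every $k$, including the sphere spectrum.*
- *(iii) $\mathcal C$ has finitely many isomorphism classes of objects and, over $\mathbb Z$, it satisfies (1) and (2) and each $(X_y,\partial X_y)$ is Poincaré over $X_y$.*

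Condition (iii) asks for no compatibility between the fundamental classes. For finite posets it is Aoki's criterion.

## 2. Duality Forces a Stratification

The first step in the next proof is modeled on the theory of Hopf modules. The theorem itself is a relative of Larson and Sweedler's result that a finite-dimensional bialgebra with a non-degenerate integral has an antipode [LS].

**Theorem 2.1 (Rigidity).** *Suppose $\mathcal C$ admits a duality over some $k$. Then $\mathcal C$ is layered, and each object maps to only finitely many isomorphism classes. Moreover, $\mathcal P_\omega^{-1}(e_x)$ vanishes outside $X_x$.*

*Proof.* Fix $x$ and put $T=T_x=\mathcal P_\omega^{-1}(e_x)$. Let sheaves act on $D(k)$ through the stalk at $x$. The functor $V\mapsto V\otimes e_x$ is the transpose of the symmetric monoidal functor $F\mapsto F(x)$, so it is a module map. Hence $V\mapsto V\otimes T$ is a module map too. This gives equivalences
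$$\theta_F:F(x)\otimes T\xrightarrow{\ \simeq\ }F\otimes T,$$
natural in $F$ and compatible with tensor products and the unit.

Put $V(y)=\pi_*T(y)$. For a functor $Z:h\mathcal C\to\mathrm{Set}$, taking $F=k[Z]$ gives isomorphisms
$$\theta_Z:\mathbb Z[Z(x)]\otimes V(y)\longrightarrow\mathbb Z[Z(y)]\otimes V(y).$$
For $Z_0=\pi_0\operatorname{Map}(x,-)$, write $\theta_{Z_0}(\mathrm{id}\otimes v)=\sum_f f\otimes r_fv$. This is a finite sum over homotopy classes $f:x\to y$. Naturality in $Z$ gives
$$\theta_Z(s\otimes v)=\sum_f f(s)\otimes r_fv .$$
Compatibility with the unit says that $\sum_f r_fv=v$. Compatibility with $Z_0\times Z_0$ says that
$$\sum_f(f,f)\otimes r_fv=\sum_{f,g}(f,g)\otimes r_gr_fv .$$
So the $r_f$ are orthogonal idempotents, and their images give a decomposition $V(y)=\bigoplus_fV_f$.

It follows that $\theta_Z$ is the direct sum of the maps $\mathbb Z[Z(f)]\otimes\mathrm{id}_{V_f}$. If $V_f\ne0$, then $Z(f)$ is bijective for every $Z$, and so $f$ is invertible by Yoneda's lemma. In particular $T$ is supported on the objects isomorphic to $x$. Naturality in $y$ gives $gV_f\subseteq V_{gf}$. Therefore every non-invertible arrow $g$ acts by zero on $\pi_*T$.

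Now consider the sheaves $F$ with the following two properties:

- $F$ is supported on finitely many isomorphism classes;
- for some $N$, every composite of $N$ non-invertible arrows acts by zero on $\pi_*F$.

They form a thick subcategory containing all the $T_x$. The $T_x$ are compact generators, because the $e_x$ are. Every compact object lies in the thick subcategory generated by any set of compact generators [Ne]. Hence every $p_c$ has both properties.

The first property says that $c$ maps to finitely many isomorphism classes. If $m$ is an endomorphism of $c$, then $m^N$ sends $[\mathrm{id}]\in\pi_0p_c(c)$ to $[m^N]$. This class is non-zero, since its augmentation is $1$. By the second property, $m$ is invertible. ∎

> *A category that exchanges sheaves with cosheaves is already stratified.*

## 3. The Duality Functor as a Cap Product

In this section $\mathcal C$ is layered and each object maps to finitely many strata. As in Curry's proof, we test the functor on skyscraper sheaves.

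### Skyscrapers and Links

Let $J$ be a union of strata that is convex for the order. Restriction identifies the sheaves vanishing outside $J$ with $\operatorname{Shv}(J)$. We write $B\mapsto B^\natural$ for the inverse, which is extension by zero, and put $F_J=(F|_J)^\natural$.

The **skyscraper** at $x$ is $S_x=k[\operatorname{Iso}(x,-)]^\natural$, the extension by zero of the free local system on $X_x$. Each $p_c$ has a finite filtration whose pieces live on single strata, so the skyscrapers generate $\operatorname{Shv}(\mathcal C)$.

Fix $x$ and let $\pi:\mathcal C_{x/}\to\mathcal C$ be the projection. It is a left fibration. So the left adjoint $\pi_!$ of $\pi^*$ is computed by colimits over the fibers, and $\pi_!(G\otimes\pi^*F)=\pi_!G\otimes F$. Let $k_0$ be the sheaf on $\mathcal C_{x/}$ with value $k$ at the initial object and zero on the other strata. Then $\pi_!k=p_x$ and $\pi_!k_0=S_x$. Since $k_0$ is the quotient of the constant sheaf by its part on the non-invertible arrows,
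$$\operatorname{Hom}(S_x,F)=\operatorname{Hom}(k_0,\pi^*F)=\operatorname{fib}\Big(F(x)\to\lim_{x\to z,\ x<z}F(z)\Big).\tag{3.1}$$

The next lemma extends the familiar computation of Ext groups of simple modules by intervals or factorization spaces [ST, FL].

**Lemma 3.1.** *For $B\in\operatorname{Loc}(X_y)$ we have $\Gamma(B^\natural)=C^*(X_y,\partial X_y;B)$. Regard $L=L(x,y)$ as a full subcategory of $\mathcal C_{x/}$. Then for $B\in\operatorname{Loc}(L)$ we have*
$$\operatorname{Hom}(k_0,B^\natural)=C^*(L,\partial L;B)[-1].$$

*Proof.* Let $i:X_y\to\mathcal C$ be the inclusion. The value at $z$ of the right Kan extension $i_*B$ is the limit of $B$ over the arrows from $z$ into $X_y$. So there is a fiber sequence
$$B^\natural\to i_*B\to(i_*B)_{\{z<y\}}.$$
The limit of the middle term is $C^*(X_y;B)$. The subcategory $\{z<y\}$ is downward closed, so the limit of the last term can be computed on it. That is the limit of $B$ over all arrows $z\to y'$ with $z<y$, which is $C^*(\partial X_y;B)$. This proves the first formula.

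For the second, apply the same argument to the category of non-invertible arrows out of $x$. The shift comes from the fiber in (3.1), whose last equality holds for any sheaf on $\mathcal C_{x/}$. ∎

### Cap Products

For a pair $j:\partial L\to L$, put $M=\operatorname{cofib}(j_!k\to k)\in\operatorname{Loc}(L)$. Then
$$C^*(L,\partial L;B)=\operatorname{Hom}(M,B),\qquad C_*(L,\partial L;\xi)=C_*(L;\xi\otimes M).$$
The cap product of $\varphi:M\to B$ with $\mu$ is $\varphi_*\mu$. By Yoneda's lemma, every $k$-linear natural map $C^*(L,\partial L;-)\to C_*(L;\xi\otimes-)$ of functors on $\operatorname{Loc}(L)$ is a cap product.

We will also need the usual symmetry of Poincaré duality (compare [KQS]), in the form appropriate to Definition 1.3.

**Lemma 3.2.** *Suppose $\xi$ and $\mu$ make $(L,\partial L)$ Poincaré of dimension $n$ over a connected space $Y$. For $B\in\operatorname{Loc}(Y)$, the cap products with $\partial\mu$ and $\mu$ identify the fiber sequence*
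$$C^*(\partial L;B)[-1]\to C^*(L,\partial L;B)\to C^*(L;B),$$
*up to sign, with the shift by $[-n]$ of*
$$C_*(\partial L;\xi\otimes B)\to C_*(L;\xi\otimes B)\to C_*(L,\partial L;\xi\otimes B).$$

*Proof.* Cap products always give a map between these sequences, and the middle map is an equivalence by hypothesis. It suffices to treat the right-hand map.

Identify $\operatorname{Loc}(Y)$ with modules over $R=k[\Omega Y]$, and let $\ell:L\to Y$ be the given map. Put $N=\ell_!M$ and $N'=\ell_!\xi[-n]$. The diagonal of $L$ sends $\mu$ to a class $\tilde\mu\in\pi_0(N'\otimes_RN)$. The two cap products with $\mu$ are the maps
$$\operatorname{Hom}_R(N,-)\to N'\otimes_R-,\qquad\operatorname{Hom}_R(N',-)\to-\otimes_RN$$
that apply a homomorphism to $\tilde\mu$. The first is an equivalence exactly when $N$ is perfect, $N'$ is its dual, and $\tilde\mu$ is the coevaluation. This condition is symmetric in $N$ and $N'$. ∎

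### The Criterion

Let $\omega$ be any cosheaf and write $\mathcal P=\mathcal P_\omega$. The valuation $B\mapsto\langle\omega,B^\natural\rangle$ on $\operatorname{Loc}(X_y)$ has the form $C_*(X_y;o_y\otimes B)$ for a unique local system $o_y$. Its stalk is $o(y)=\langle\omega,S_y\rangle$.

For a sheaf $G$ on $\mathcal C_{x/}$, put $\int G=\langle\omega,\pi_!G\rangle$. The projection formula, together with $k_0\otimes\pi^*F=F(x)\otimes k_0$, gives
$$\mathcal PS_x=o(x)\otimes e_x,\qquad(\mathcal PF)(x)=\textstyle\int\pi^*F.\tag{3.2}$$
Under these identifications, the effect of $\mathcal P$ on $\operatorname{Hom}(S_x,F)$ is the map
$$\textstyle\int:\ \operatorname{Hom}(k_0,\pi^*F)\longrightarrow\operatorname{Hom}\big(o(x),\int\pi^*F\big).\tag{3.3}$$
Indeed, the map $o(x)\to(\mathcal PS_x)(x)$ corresponding to the identity of $x$ is induced by the diagonal $S_x\to S_x\otimes p_x$. This diagonal is $\pi_!$ of the unit $k_0\to\pi^*S_x$.

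The map (3.3) makes sense for every sheaf on $\mathcal C_{x/}$. Apply it to $B^\natural$, where $B$ is a local system on $L=L(x,y)$. We have $\int B^\natural=C_*(L;o_y\otimes B)$. By Lemma 3.1 we obtain a natural map
$$C^*(L,\partial L;B)[-1]\longrightarrow\operatorname{Hom}\big(o(x),C_*(L;o_y\otimes B)\big).\tag{3.4}$$
By Yoneda's lemma it is the cap product with a class $\mu_{x,y}:o(x)\to C_*(L,\partial L;o_y)[1]$.

**Proposition 3.3 (Cap Product Criterion).** *Over any $k$, the cosheaf $\omega$ is a duality if and only if every $o(x)$ is invertible and (3.4) is an equivalence for all $x<y$ and all $B\in\operatorname{Loc}(X_y)$.*

*Proof.* Suppose $\omega$ is a duality. For $A\in\operatorname{Loc}(X_x)$, the cosheaf $\mathcal P(A^\natural)$ is the valuation $F\mapsto C_*(X_x;o_x\otimes A\otimes F)$. This is the left Kan extension of $o_x\otimes A$ along the full inclusion $X_x\to\mathcal C^{op}$. Hence $o_x\otimes-$ is fully faithful on $\operatorname{Loc}(X_x)$, and so its image is closed under colimits. By the last assertion of Theorem 2.1, the image contains the free local system. It therefore contains the unit, so $o_x$ is invertible. The maps (3.4) are equivalences because $\mathcal P$ is fully faithful.

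Conversely, assume the two conditions. For any $F$, the sheaf $\pi^*F$ has a finite filtration with pieces $\pi^*(F_{X_y})$, where $y\ge x$. On the piece $y=x$, the map (3.3) is the equivalence $F(x)\to\operatorname{Hom}(o(x),o(x)\otimes F(x))$. On the other pieces it is (3.4). So (3.3) is always an equivalence. The skyscrapers generate and $\mathcal P$ preserves colimits, so $\mathcal P$ is fully faithful. By (3.2) its image contains the generators $e_x$. ∎

## 4. Orientations and the Classification

In this section $k$ is a principal ideal domain. Proposition 3.3 tests a given cosheaf. To construct one, we use the Ext algebra of the skyscrapers. For cell complexes, the connection with Koszul duality goes back to Vybornov and Yanagawa; see the discussion in [Cu1, §12.2].

Assume (1) and (2) of Theorem A. Put $|f|=0$ if $f$ is invertible. Otherwise put $|f|=n+1$, where $n$ is the dimension of $(L_f,\partial L_f)$.

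**Lemma 4.1.** *The skyscrapers are compact, and there is a canonical decomposition*
$$\operatorname{Hom}(S_x,S_y)=\bigoplus_{f\in\pi_0\operatorname{Map}(x,y)}E_f,\qquad\text{with}\qquad E_f\simeq k[\operatorname{Map}(x,y)_f][-|f|].$$
*For any $\omega$, the functor $\mathcal P_\omega$ maps $E_f$ to the summand $\operatorname{Hom}\big(o(x),o(y)\otimes k[\operatorname{Map}(x,y)_f]\big)$.*

*Proof.* By (1) and Lemma 3.1, $\operatorname{Hom}(S_x,F)$ has a natural finite filtration with pieces $F(x)$ and $C^*(L_f,\partial L_f;F)[-1]$. By (2), each piece preserves colimits in $F$. So $S_x$ is compact.

The value of $\pi^*S_y$ at $g:x\to y'$ is $k[\operatorname{Iso}(y,y')]$. Sort the isomorphisms $i:y\to y'$ by the homotopy class $f$ of $i^{-1}g$. This gives $\pi^*S_y=\bigoplus_fS_f$, and we define $E_f=\operatorname{Hom}(k_0,S_f)$. If $x\simeq y$, these sheaves live on the initial object and the formulas are immediate.

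If $x<y$, then $S_f=A_f^\natural$, where $A_f$ is the pullback to $L_f$ of the free local system on $BH_f$. The link has finitely many components. All the $A_f$ on one component come from the same covering space of $X_y$. So, by (2), $\operatorname{Hom}(k_0,-)$ commutes with the sum, and
$$E_f\simeq C_*(L_f;\xi\otimes A_f)[-|f|]\simeq k[\operatorname{Map}(x,y)_f][-|f|].$$

Finally, $(g,i)\mapsto(i^{-1}g,i)$ identifies $\pi_!S_f$ with $k[\operatorname{Map}(x,y)_f]\otimes S_y$. The same map gives the identification $(\mathcal PS_y)(x)=o(y)\otimes e_y(x)$ of (3.2). The last assertion therefore follows from (3.3). ∎

In particular, $|f|$ does not depend on the choices in (2). The lowest non-zero homotopy group $\lambda(f)=\pi_{-|f|}E_f$ is free of rank one. Its elements are maps $S_x\to S_y[|f|]$, so they can be composed. If $f$ is invertible, then $\lambda(f)$ is generated by the isomorphism $S_x\to S_y$ that $f^{-1}$ induces.

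**Definition 4.2 (Orientation).** An **orientation** of $\mathcal C$ consists of an integer $d(x)$ for each object and a generator $t_f\in\lambda(f)$ for each arrow of $h\mathcal C$, such that
$$|f|=d(y)-d(x)\quad\text{for } f:x\to y,\qquad\text{and}\qquad t_g\,t_f=t_{gf}.$$

*Proof of Theorem A.* **Necessity.** Let $\omega$ be a duality. Theorem 2.1 and Proposition 3.3 apply, so $o_x=\xi_x[-d(x)]$ for a line $\xi_x$ and an integer $d(x)$.

The class $\mu_{x,y}$ is supported on finitely many components of $L(x,y)$, and hence so is the image of (3.4). For $B=\xi_y^{-1}$, every component contributes to the target. So there are only finitely many components, and (1) holds.

The map (3.4) is now a direct sum over these components. Thus each $(L_f,\partial L_f)$ satisfies duality in dimension $d(y)-d(x)-1$ for local systems on $X_y$. A local system on the covering space $BH_f$ is a retract of the pullback of its pushforward to $X_y$. This gives (2), with $|f|=d(y)-d(x)$.

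Put $\varepsilon_x=S_x[d(x)]$. A generator of the stalk of $\xi_x$ at $x$ gives an identification $\mathcal P\varepsilon_x\simeq e_x$. Since $\mathcal P$ is fully faithful, Lemma 4.1 shows that it maps $\lambda(f)$ isomorphically onto the span of $[f]\in\pi_0\operatorname{Hom}(e_x,e_y)$. The elements $t_f=\mathcal P^{-1}[f]$ form an orientation.

**Sufficiency.** Assume (1), (2) and (3). Let $\mathcal E$ be the dg category spanned by the compact generators $\varepsilon_x=S_x[d(x)]$. By derived Morita theory [Ke], restriction identifies valuations with dg modules $\mathcal E\to D(k)$.

By Lemma 4.1, the mapping complexes of $\mathcal E$ are connective, and their $\pi_0$ is free on the $t_f$. So there is a truncation functor $\mathcal E\to\pi_0\mathcal E$. Since $t_gt_f=t_{gf}$, the assignment $\varepsilon_x\mapsto k$, $t_f\mapsto1$ is a module over $\pi_0\mathcal E$. Let $\omega$ be the corresponding valuation. Then $o_x=\xi_x[-d(x)]$ for a line $\xi_x$, and $\langle\omega,t_f\rangle=1$.

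It remains to check (3.4) on each component $L_f$, where $f:x\to y$. Put $n=|f|-1$. The component of $\mu_{x,y}$ on $L_f$ is a class $\mu_f\in H_n(L_f,\partial L_f;\xi_y)$. Let $\xi$ and $\mu$ be the line and class given by (2). Lemma 3.2, with $B=\xi^{-1}\otimes\xi_y$, shows that $\mu_f=u_*\mu$ for a map of lines $u:\xi\to\xi_y$ on $L_f$. Hence $\cap\,\mu_f=u_*\circ(\cap\,\mu)$, and it suffices to prove that $u$ is invertible.

Take coefficients in $A_f$. We find that $\mathcal P(t_f)=c\,[f]$, where $c\in k$ is, up to a unit, the value of $u$ at a point. Now evaluate this map of cosheaves on the constant sheaf. The map $[f]:e_x\to e_y$ induces the identity of $k$, while $\mathcal P(t_f)$ induces $\langle\omega,t_f\rangle=1$. So $c=1$ and $u$ is invertible. By Proposition 3.3, $\omega$ is a duality. ∎

## 5. Integral Fundamental Classes Always Fit Together

Condition (2) treats each link separately. It does not say that the dimension of $L_{gf}$ is related to those of $L_f$ and $L_g$. Over $\mathbb Q$ the expected relation can fail, as Example 7.4 shows. Over $\mathbb Z$ it is automatic.

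**Theorem 5.1 (Top Classes Multiply).** *Let $k=\mathbb Z$, assume (1) and (2), and choose a generator $t_f$ of each $\lambda(f)$. For all composable arrows $f$ and $g$,*
$$|gf|=|g|+|f|,\qquad t_g\,t_f=\pm\,t_{gf}.$$

*Proof.* Write $h=gf:x\to y$. We use induction on the length of $h$, meaning the largest number of non-invertible arrows in a factorization of $h$. This is finite by (1). The plan is to compute the top cohomology of one component of $\partial L_h$ in two ways.

**Step 1: passing to a cover.** Let $\rho:\widetilde{\mathcal C}\to\mathcal C$ be the category of elements of $\pi_0\operatorname{Map}(x,-)$. It is a left fibration with discrete fibers, so it induces equivalences on undercategories. Consider an arrow $m:(z,a)\to(z',ma)$ of $\widetilde{\mathcal C}$. An automorphism of $z'$ that fixes the class of $m$ also fixes the class of $ma$. Hence $L_m$, $\partial L_m$, $H_m$ and $S_m$ are the same in both categories.

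Thus $\widetilde{\mathcal C}$ satisfies (1) and (2). The functor $\rho_!$ takes skyscrapers to skyscrapers and restricts to the identity of each $E_m$. We may therefore work in $\widetilde{\mathcal C}$, and assume that there is exactly one homotopy class $f_z:x\to z$ for each $z$. Then $\operatorname{Hom}(S_x,S_z)=E_{f_z}$ and $BH_h=X_y$.

If $f$ or $g$ is invertible, then composition with its generator is an equivalence $E_g\to E_h$ or $E_f\to E_h$, and we are done. Assume neither is, and put $J=\{z:x<z<y\}$. For $m:z\to z'$ in $J$ and $a:z'\to y$, the arrows $f_{z'}$ and $am$ are shorter than $h$. By induction, degrees add in these composites and
$$t_m\,t_{f_z}=\pm t_{f_{z'}},\qquad t_a\,t_m=\pm t_{am}.\tag{5.1}$$

**Step 2: isolating a boundary component.** Let $\mathcal A$ be the category of arrows from $J$ into $X_y$. By (1) it has finitely many components. The space $\partial L_h$ is the classifying space of a left fibration over $\mathcal A$, with connected fibers $\operatorname{Map}(x,z)$. So the components of $\partial L_h$ correspond to those of $\mathcal A$.

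Let $K$ be the component of $\mathcal A$ containing $g$, and let $\partial_K\subseteq\partial L_h$ correspond to it. By (5.1), the number $N=|a|+|f_z|$ is the same for all $a:z\to y$ in $K$. In particular $N=|g|+|f|$.

Let $\xi$ be the line on $X_y$ that (2) provides for $h$, and put $B=\xi^{-1}$. With $i:X_y\to\mathcal C$ the inclusion, there is a fiber sequence
$$B^\natural\to(i_*B)_{J\cup X_y}\to(i_*B)_J .$$
On $J$, the last term is the right Kan extension of $B$ along $\mathcal A\to J$. It therefore splits according to the components of $\mathcal A$. Let $Q$ be the summand for $K$, and let $\beta:Q[-1]\to B^\natural$ be the boundary map.

For $z\in J$, the value $Q(z)$ is the cochain complex, with coefficients in $B$, of the part of $L(z,y)$ lying in $K$. As in Lemma 3.1, the limit in (3.1) is the cochain complex of the boundary of that part. For $x$, the value $Q(x)$ is zero and the limit is $C^*(\partial_K;B)$. We obtain two facts.

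- (a) For $z\in J$, the map $\beta$ identifies $\operatorname{Hom}(S_z,Q[-1])$ with the summand $\bigoplus C^*(L_a,\partial L_a;B)[-1]$ of $\operatorname{Hom}(S_z,B^\natural)$. The sum is over the components $L_a$ of $L(z,y)$ lying in $K$.
- (b) We have $\operatorname{Hom}(S_x,Q[-1])=C^*(\partial_K;B)[-2]$, and $\beta$ induces the coboundary map to $C^*(L_h,\partial L_h;B)[-1]$.

Put $F=Q[N-1]$. By (b) and Lemma 3.2, the map $\operatorname{Hom}(S_x,F)\to\operatorname{Hom}(S_x,B^\natural[N])$ is, up to sign, the map
$$\mathbb Z[\partial_K][N-|h|]\longrightarrow\mathbb Z[L_h][N-|h|]\tag{5.2}$$
induced by $\partial_K\to L_h$.

**Step 3: a second computation.** The sheaves $\varepsilon_z=S_z[|f_z|]$, for $z\in J$, compactly generate the sheaves supported on $J$. Let $\mathcal E$ be the dg category they span. Composition gives an equivalence
$$\operatorname{Hom}(\varepsilon_\bullet,F)\otimes_{\mathcal E}\operatorname{Hom}(S_x,\varepsilon_\bullet)\xrightarrow{\ \simeq\ }\operatorname{Hom}(S_x,F).\tag{5.3}$$
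Indeed, as functors of a sheaf $F$ supported on $J$, both sides preserve colimits, and they agree on the generators. All three ingredients on the left are connective:

- By (5.1) and Lemma 4.1, $\mathcal E$ is connective, with $\pi_0$ free on the $t_m$.
- The complex $\operatorname{Hom}(S_x,\varepsilon_z)$ is connective, with $\pi_0=\mathbb Z\,t_{f_z}$.
- By (a) and (2), $\operatorname{Hom}(\varepsilon_z,F)=\bigoplus C_*(L_a;\xi_a\otimes B)$, where $\xi_a$ is the line for $L_a$.

Each group $H_0(L_a;\xi_a\otimes B)$ is $\mathbb Z$ or $\mathbb Z/2$. Let $b:S_y\to B^\natural$ be given by a generator of $B(y)$. It induces maps $A_a\to B$ that are surjective on $\pi_0$. So this group is generated by the class $s_a$ with $\beta s_a=b\,t_a$. By (5.1), $s_at_m=\pm s_{am}$.

It follows from (5.3) that $\operatorname{Hom}(S_x,F)$ is connective, and that its $\pi_0$ is the ordinary tensor product over $\pi_0\mathcal E$. This group is generated by the elements $s_a\otimes t_{f_z}$. The tensor relations read
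$$s_{am}\otimes t_{f_z}=\pm\,s_a\otimes t_{f_{z'}}.$$
Since $K$ is connected, the group is generated by the single element $s_g\otimes t_f$. It is non-zero, because sending every generator to $1$ defines a homomorphism onto $\mathbb Z/2$.

**Step 4: comparison.** By (5.2), the lowest non-zero homotopy group of $\operatorname{Hom}(S_x,F)$ lies in degree $N-|h|$. By Step 3 it lies in degree zero. So $|h|=N=|g|+|f|$, and $t_gt_f=c\,t_h$ for an integer $c$.

Both $\partial_K$ and $L_h$ are connected, so (5.2) is an isomorphism on $\pi_0$. Hence $\beta s_gt_f=c\,b\,t_h$ generates $H_0(L_h)=\mathbb Z$. This forces $c=\pm1$. ∎

*Proof of Theorem B.* By Theorem 5.1, $f\mapsto|f|$ is a $1$-cocycle on the nerve of $h\mathcal C$. Let $w_1$ be its class. Write $t_gt_f=c(g,f)\,t_{gf}$. By associativity, $c$ is a $2$-cocycle with values in $\{\pm1\}$, and changing the generators changes it by an arbitrary coboundary. Let $w_2$ be its class. An orientation exists exactly when both classes vanish. Now apply Theorem A. ∎

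## 6. Duality for Global Sections

*Proof of Theorem C.* **(i) implies (iii).** Theorem A gives (1) and (2). Since $\Gamma$ preserves colimits, the constant sheaf is compact. So it lies in the thick subcategory generated by the $p_x$, and is supported on finitely many strata. By Lemma 3.1 and the definition of $o_y$, there is a natural equivalence
$$C^*(X_y,\partial X_y;B)\simeq C_*(X_y;o_y\otimes B).$$
It is a cap product by Yoneda's lemma, and $o_y$ is a shifted line by Proposition 3.3.

**(iii) implies (i).** Adjoin a new initial object $0$ to $\mathcal C$. The link of $0\to y$ is $(X_y,\partial X_y)$, and the other links are unchanged. So the new category satisfies (1) and (2). Its homotopy category has a contractible nerve, so Theorem B provides a duality $\omega$. Shift $\omega$ so that $o(0)=\mathbb Z[1]$.

For $x=0$, the equivalence (3.3) reads $\langle\omega,F\rangle\simeq\operatorname{Hom}(S_0,F)[1]$. By (3.1), the restriction of $\omega$ to sheaves supported on $\mathcal C$ is $\Gamma$. The conditions of Proposition 3.3 for this restriction are among the conditions for $\omega$. Hence $\Gamma$ is a duality on $\mathcal C$.

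**(i) implies (ii).** We use a form of Wall's finiteness argument [Wa]. Let $R\to R'$ be a map of connective ring spectra that is an isomorphism on $\pi_0$. Then a connective $R$-module $N$ is perfect whenever $R'\otimes_RN$ is.

To see this, choose a map $R^r\to N$ that is onto on $\pi_0$, and pass to its fiber. This lowers the Tor-amplitude of the base change, so we may assume that the base change is finitely generated and projective. Then there is a map $P\to N$ from a finitely generated projective module that is an isomorphism on $\pi_0$. Its cofiber is connective and vanishes after base change, so it is zero.

Each $(X_y,\partial X_y)$ and each $(L(x,y),\partial L(x,y))$ is a pair over $X_y$. Over the sphere spectrum $\mathbb S$, its relative cochains are corepresented on $\operatorname{Loc}(X_y)$ by a connective $\mathbb S[\operatorname{Aut}(y)]$-module, the pushforward of $M$. By (iii), this module becomes perfect over $\mathbb Z[\operatorname{Aut}(y)]$. It is therefore perfect.

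There are finitely many strata, so Lemma 3.1 now shows that $\Gamma$ preserves colimits over $\mathbb S$. In particular it commutes with base change. Each $o(y)$ is bounded below and has the integral homology of a sphere, so it is invertible.

Both sides of (3.4) now preserve colimits in $B$, so it suffices to test the free local system on $X_y$. There both sides are bounded below, and the map is an integral homology equivalence by (i). It is therefore an equivalence. By Proposition 3.3, $\Gamma$ is a duality over $\mathbb S$. Tensoring with $D(k)$ gives a duality over any $k$.

Finally, (ii) contains (i). ∎

## 7. Examples and Counterexamples

**Example 7.1 (Posets).** In a poset, $L_f$ and $BH_f$ are points, and $\partial L_f$ is the order complex of the open interval $(x,y)$. So an arbitrary poset $P$ admits an integral duality if and only if:

- each $P_{\ge x}$ is finite;
- each open interval has the integral homology of a sphere, where $S^{-1}=\emptyset$;
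- $w_1=w_2=0$.

Theorem C asks instead that $P$ be finite and that the open intervals and the sets $P_{<y}$ have the homology of spheres. This is Aoki's condition, and it holds for finite regular cell complexes. The cell complexes of [Cu1] are open subsets of these. By Proposition 3.3, a duality restricts to any upward closed subcategory, and this recovers Curry's equivalence.

**Example 7.2 (Ordinary Categories).** In an ordinary category, $L_f=BH_f$. The fiber of $\partial L_f\to L_f$ is the classifying space $I_f$ of the factorizations of $f$ into two non-invertible arrows. By the proof of Lemma 3.2, condition (2) says that $k$ is perfect over $kH_f$ and that, up to a shift and a character,
$$\widetilde C_*(I_f;k)\simeq\operatorname{Hom}_{kH_f}(k,kH_f).$$
When $H_f$ is finite, this means that its order is invertible in $k$ and that $I_f$ has the $k$-homology of a sphere.

**Example 7.3 (Two Strata).** Take two objects without automorphisms, and let $\operatorname{Map}(x,y)=Y$. Then $L(x,y)=Y$ has empty boundary, and condition (2) involves only constant coefficients. Every acyclic space $Y$ therefore gives a duality, even when $Y$ is not a Poincaré space. So condition (2) cannot be strengthened to duality for all local systems on $L_f$.

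If $Y$ is the disjoint union of a point and a circle, then (1) and (2) hold. The two parallel arrows have degrees $1$ and $2$, so $w_1\ne0$.

Now take $Y=S^1\sqcup S^1$, and give $x$ an involution $a$ that fixes one circle and reflects the other. The modules $\lambda(f_1)$ and $\lambda(f_2)$ are the first cohomology groups of the two circles, and $t_a$ acts on them by opposite signs. But $f_ia=f_i$ in $h\mathcal C$, so no orientation exists over $\mathbb Z$. Here $w_1=0$ and $w_2\ne0$.

**Example 7.4 (The Klein Bottle).** Adjoin a least and a greatest element to the face poset of a triangulated Klein bottle. The largest open interval has the rational homology of a circle, and all the others are spheres. So (1) and (2) hold over $\mathbb Q$, and the nerve is contractible. However, the longest arrow has degree $3$, while it is a composite of four arrows of degree $1$. There is no duality. Thus Theorem 5.1 fails over $\mathbb Q$.

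**Remark 7.5 (Further Directions).** Two questions are not settled here. Over the sphere spectrum, Theorem C decides whether $\Gamma$ is a duality and Proposition 3.3 tests any other given cosheaf, but we have not described the obstructions to existence. Also, our methods concern functor categories. They cover constructible sheaves whenever these are the representations of an exit path category, but not arbitrary sheaves on a space, where Lurie's theorem applies.
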